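\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dL}{d_{\mathrm L}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Tr}{Tr}

\title{Free energy fluctuation of the soft spherical Sherrington--Kirkpatrick model with arbitrary confinement at all temperatures}
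\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the asymptotic law of the free energy of the soft spherical Sherrington--Kirkpatrick model for every radial confinement and every temperature. For Wigner matrices and regular invariant ensembles, we approximate the log-partition function by an explicit functional of a Gaussian process and an independent Tracy--Widom variable. The L\'evy distance between the two tends to zero without any rescaling, uniformly in the temperature and in the confinement, which need only be measurable. The theorem of J.~O.~Lee and S.~Lee required a strongly convex, locally analytic confinement and a fixed non-critical temperature. Our result describes the whole critical window. It also shows that other limit laws occur, such as powers of the positive part of a Tracy--Widom variable.
\end{abstract}

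\section{Introduction}

The spherical Sherrington--Kirkpatrick (SSK) model of Kosterlitz, Thouless, and Jones \cite{KTJ} is a mean-field spin glass whose free energy depends only on the spectrum of the disorder. For an $N\times N$ real symmetric matrix $M$, its partition function $Z_N^{\rm SSK}(\beta)$ is the average of $e^{\beta\langle\sigma,M\sigma\rangle}$ over the sphere $\|\sigma\|^2=N$. Baik and Lee \cite{BL} proved that the free energy has Gaussian fluctuations of order $N^{-1}$ at high temperature and Tracy--Widom fluctuations of order $N^{-2/3}$ at low temperature.

The two regimes meet in a window of width $N^{-1/3}\sqrt{\log N}$. This window was analyzed by Landon \cite{Landon} for the GOE, and by Johnstone, Klochkov, Onatski, and Pavlyshyn \cite{JKOP} for Wigner matrices matching three moments of the GOE. The latter work identified the limit as a sum of independent Gaussian and Tracy--Widom variables. Critical fluctuations have since been obtained for the bipartite model and in an external field \cite{CL1,CL2}, and for Ising spins \cite{DH,CLSX}. In all of these models the norm of the spin vector is fixed.

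In the soft SSK model, studied by Ben Arous, Dembo, and Guionnet \cite{BDG}, the norm is instead controlled by a confinement $f$:
\begin{equation}\label{eq:Z}
Z_N=\int_{\R^N}\exp\Bigl\{\beta\langle v,Mv\rangle-\beta Nf\Bigl(\frac{\|v\|^2}{N}\Bigr)\Bigr\}\,dv,\qquad F_N(\beta)=\frac1N\log Z_N .
\end{equation}
Its fluctuations were recently found by J.~O.~Lee and S.~Lee \cite{LL}. They assume that $f$ is $C^1$, strongly convex, and holomorphic near the relevant radius. They show that there is a critical value $\beta^*$ such that $F_N(\beta)$ has Gaussian fluctuations around its limit $F(\beta)$ for fixed $\beta<\beta^*$, and Tracy--Widom fluctuations for fixed $\beta>\beta^*$. Their fluctuation theorem does not cover $\beta=\beta^*$, and it is not uniform in $\beta$ or in $f$.

In this paper we remove all restrictions on $f$ and $\beta$. Two consequences of our main result are as follows. We write $x_+=\max(x,0)$. Throughout, $W$ is a standard Gaussian variable and $\chi$ is an independent variable with the GOE Tracy--Widom law.

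\begin{theorem}[Two critical models]\label{thm:special}
Let $M$ be a GOE matrix or, more generally, a Wigner matrix as in Definition~\ref{def:ens}.
\begin{enumerate}
\item[(i)] If $f(t)=\kappa t^2/2$ and $\beta=\frac\kappa4(1+bN^{-1/3}\sqrt{\log N})$ with fixed $\kappa>0$ and $b\in\R$, then
\[
\frac{N(F_N(\beta)-F(\beta))+\frac1{12}\log N}{\sqrt{\frac16\log N}}\Rightarrow W+\sqrt{3/2}\,b_+\chi .
\]
\item[(ii)] If $f(t)=2t+(t-1)^4$ and $\beta=\frac12$, then
\[
N^{8/9}\bigl(F_N(\beta)-F(\beta)\bigr)\Rightarrow 24\,(\chi_+/32)^{4/3}.
\]
\end{enumerate}
\end{theorem}

Part (i) shows that the quadratic model has the same critical law as the SSK model. Part (ii) shows that this can fail even for a convex polynomial confinement.

The partition function \eqref{eq:Z} is a mixture of SSK partition functions over an effective inverse temperature $\theta$. For general $f$ the mixture need not concentrate, and its dominant part may be selected by the disorder. We therefore approximate the SSK free energy as a process on the whole half-line $\theta>0$. Following the Gaussian tilting idea of Guionnet and Ma\"ida \cite{GM}, we express it through the density of a weighted sum of chi-square variables. This gives an error $o(1)$ at high temperature, but an unbounded error near and beyond the critical point. We remove that error by showing that it is dominated by a shift of the limiting variables which is small in total variation.

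The random matrix input is a joint approximation of the log-determinant, down to the edge scale, and of the largest eigenvalue. For Gaussian ensembles, couplings of this kind are due to Lambert and Paquette \cite{LP1,LP2}. For other ensembles, central limit theorems on the scale $\sqrt{\log N}$ are proved in \cite{JKOP2,BMP,Mody}, and related independence statements in \cite{JKOP,Ban}. We need a uniform approximation with error $o(1)$, which we prove in the Appendix.

Theorem~\ref{thm:special} also settles the threshold case of the detection problem in \cite{LL}, where a spike with density $C_N(\alpha)e^{-\alpha\|v\|^4/N}$ is observed in GOE noise. At signal-to-noise ratio $4\alpha$, the likelihood ratio is $C_N(\alpha)Z_N$ with $\beta=\kappa/4=\sqrt\alpha$, and Stirling's formula gives $\log C_N(\alpha)=-NF(\beta)+O(1)$. Under the null hypothesis, the log-likelihood ratio is thus asymptotically normal with mean $-\frac1{12}\log N$ and variance $\frac16\log N$. Hence both errors of the likelihood ratio test tend to zero at the threshold itself.

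\subsection{Main result}

Let $\lambda_1\ge\dots\ge\lambda_N$ be the eigenvalues of $M$. We write $A\prec B$ if $\PP(|A|>N^\epsilon B)\le N^{-D}$ for all $\epsilon,D>0$ and all large $N$. The first four conditions below are those of \cite{BL,LL}.

\begin{condition}[Regularity of measure]\label{c:reg}
The empirical spectral measure converges weakly in probability to a probability measure $\nu$ on $[C_-,C_+]$. Its density is positive in the interior and equals $s_\nu\sqrt{C_+-x}\,(1+O(C_+-x))$ near $C_+$, with $s_\nu>0$.
\end{condition}

\begin{condition}[Rigidity]\label{c:rig}
If $\nu([x_k,\infty))=(k-\frac12)/N$, then $|\lambda_k-x_k|\prec\min(k,N+1-k)^{-1/3}N^{-2/3}$ uniformly in $k$.
\end{condition}

\begin{condition}[Linear statistics]\label{c:lss}
If $\varphi$ has compact support and is analytic near $[C_-,C_+]$, then $\sum_i\varphi(\lambda_i)-N\int\varphi\,d\nu$ has a Gaussian limit in distribution.
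\end{condition}

\begin{condition}[Tracy--Widom limit]\label{c:tw}
With $c_\nu=(\pi s_\nu)^{-2/3}$, we have $\chi_N:=c_\nu^{-1}N^{2/3}(\lambda_1-C_+)\Rightarrow\chi$.
\end{condition}

These conditions do not determine the critical fluctuations; see Remark~\ref{rem:need}. To state the condition that does, put
\[
L_N(z)=\sum_{i=1}^N\log(z-\lambda_i)-N\int\log(z-x)\,d\nu(x).
\]
For $z>C_+$, define $w=w(z)\in(0,1)$ by $z=\frac{C_++C_-}2+\frac{C_+-C_-}4(w+w^{-1})$. Let $W_1,W_2,\dots$ be independent standard Gaussian variables, independent of $\chi$.

\begin{condition}[Joint Gaussian approximation]\label{c:joint}
There are $\varsigma_1,\varsigma_2\ge0$ and $\mathfrak r\in C^1[0,1)$, with $\mathfrak r(0)=0$ and $\mathfrak r'$ bounded, such that the process
\begin{equation}\label{eq:G}
\cG(z)=\frac12\log(1-w^2)+\mathfrak r(w)+\varsigma_1W_1w+\varsigma_2W_2w^2+\sum_{j\ge3}\sqrt{\frac2j}\,W_jw^j
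\end{equation}
has the following property. For every sequence $\omega_N\to\infty$, the matrix $M$ can be coupled with $(\cG,\chi)$ so that
\[
|\chi_N-\chi|+\sup_{z\ge C_++\omega_NN^{-2/3}}|L_N(z)-\cG(z)|\to0\qquad\text{in probability.}
\]
\end{condition}

\begin{definition}\label{def:ens}
A \emph{Wigner matrix} has independent centered entries $M_{ab}$, $a\le b$, such that each moment of $\sqrt NM_{ab}$ is uniformly bounded, and
\[
N\E M_{aa}^2=k_2,\qquad N\E M_{ab}^2=1,\qquad N^2\E M_{ab}^4=3+k_4\qquad(a<b)
\]
for constants $k_2\ge0$ and $k_4\ge-2$.

A \emph{regular invariant ensemble} has density proportional to $e^{-\frac N2\Tr U(M)}$, where $U$ is a polynomial of even degree with positive leading coefficient. We require that the density of the equilibrium measure $\nu$ be $\sqrt{(C_+-x)(x-C_-)}$ times a polynomial positive on $[C_-,C_+]$, and that $\frac12U(x)-\int\log|x-y|\,d\nu(y)$ be minimal only on $[C_-,C_+]$.
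\end{definition}

\begin{proposition}\label{prop:ens}
Wigner matrices and regular invariant ensembles satisfy Condition~\ref{c:joint}. For Wigner matrices, $\varsigma_1^2=k_2$, $\varsigma_2^2=1+k_4/2$, and $\mathfrak r(w)=\frac{2-k_2}2w^2-\frac{k_4}4w^4$. For invariant ensembles, $\varsigma_1^2=2$, $\varsigma_2^2=1$, and $\mathfrak r$ is given by \eqref{eq:mean}.
\end{proposition}

We next define the approximating model. Set
\[
m(z)=\int\frac{d\nu(x)}{z-x},\qquad m_2(z)=\int\frac{d\nu(x)}{(z-x)^2},\qquad\beta_c=\frac12m(C_+).
\]
For $0<\theta<\beta_c$, let $\gamma(\theta)>C_+$ solve $m(\gamma)=2\theta$. For $\theta\ge\beta_c$, let $\gamma(\theta)=C_+$. Put
\[
g(\theta)=\theta\gamma(\theta)-\frac12\int\log(\gamma(\theta)-x)\,d\nu(x),\qquad
\Psi(\theta)=\frac12\log\frac\pi\beta+g(\theta)-\beta f\Bigl(\frac\theta\beta\Bigr).
\]
Note that $g'=\gamma$, so $g$ is concave. With $z_N(\theta)=\max\{\gamma(\theta),C_++N^{-2/3}\}$ and $u_N(\theta)=N^{1/3}(\theta-\beta_c)_+$, define
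\begin{equation}\label{eq:Y}
\begin{gathered}
Y_N(\theta)=-\frac12\cG(z_N(\theta))-\frac12\log m_2(z_N(\theta))+c_\nu u_N(\theta)\chi,\\
\widetilde Z_N=\sqrt{\frac N\pi}\int_0^\infty e^{N\Psi(\theta)+Y_N(\theta)}\,d\theta .
\end{gathered}
\end{equation}
For random variables $A,B$ in $[-\infty,\infty]$, the L\'evy distance $\dL(A,B)$ is the infimum of the $\epsilon>0$ such that $\PP(B\le x-\epsilon)-\epsilon\le\PP(A\le x)\le\PP(B\le x+\epsilon)+\epsilon$ for all $x\in\R$.

\begin{theorem}[Arbitrary confinement and temperature]\label{thm:main}
Let $M$ be a Wigner matrix, a regular invariant ensemble, or any random matrix satisfying Conditions~\ref{c:reg} and~\ref{c:joint}. Then
\[
\lim_{N\to\infty}\ \sup_{\beta>0}\ \sup_f\ \dL\bigl(\log Z_N,\log\widetilde Z_N\bigr)=0,
\]
where $f$ ranges over all Borel functions from $[0,\infty)$ to $\R\cup\{+\infty\}$.
\end{theorem}

In particular, $\beta$ and $f$ may depend on $N$ in any way. For any $a_N\in\R$ and $b_N\ge1$, the variable $(\log Z_N-a_N)/b_N$ converges in distribution if and only if $(\log\widetilde Z_N-a_N)/b_N$ does, and the limits agree.

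We now give the limits for a fixed confinement. Call $f$ \emph{admissible} if it is finite and continuous on $[0,\infty)$ and $f(t)/t\to\infty$. The set $\cK$ of maximizers of $\Psi$ is then a nonempty compact subset of $(0,\infty)$. We put
\[
F(\beta)=\max\Psi,\qquad\overline F_N(\beta)=\frac1N\log\Bigl(\sqrt{\frac N\pi}\int_0^\infty e^{N\Psi(\theta)}d\theta\Bigr).
\]
Off criticality, that is, when $\max\cK\ne\beta_c$, the spectral conditions of \cite{LL} suffice.

\begin{theorem}[Non-critical limits]\label{thm:off}
Assume Conditions~\ref{c:reg}--\ref{c:tw}. Fix $\beta>0$ and an admissible $f$.
\begin{enumerate}
\item[(i)] $F_N(\beta)\to F(\beta)$ in probability.
\item[(ii)] Suppose $\max\cK<\beta_c$. Let $\cG$ be the Gaussian limit of $L_N$ given by Condition~\ref{c:lss}, and let $X(\theta)=-\frac12\cG(\gamma(\theta))-\frac12\log m_2(\gamma(\theta))$. For any compact interval $I\subset(0,\beta_c)$ with $\cK$ in its interior,
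\[
\dL\Bigl(\log Z_N,\ \log\Bigl(\sqrt{\frac N\pi}\int_Ie^{N\Psi+X}d\theta\Bigr)\Bigr)\to0 .
\]
If $\cK=\{\theta\}$, then $N(F_N-\overline F_N)\Rightarrow X(\theta)$. If $\Psi$ is $C^2$ near $\cK$ and $\Psi''<0$ on $\cK$, then
\[
N(F_N-F)\Rightarrow\log\sum_{\theta\in\cK}\Bigl(1+\frac{f''(\theta/\beta)}{2\beta}m_2(\gamma(\theta))\Bigr)^{-1/2}e^{-\cG(\gamma(\theta))/2}.
\]
\item[(iii)] Suppose $\max\cK>\beta_c$. If $\cK=\{\theta\}$, then $N^{2/3}(F_N-\overline F_N)\Rightarrow c_\nu(\theta-\beta_c)\chi$. If $f$ is H\"older continuous near $\cK/\beta$, then for any $\cK$,
\[
N^{2/3}(F_N-F)\Rightarrow c_\nu\max_{\theta\in\cK}\bigl[(\theta-\beta_c)_+\,\chi\bigr].
\]
\end{enumerate}
\end{theorem}

For strongly convex $f$ the set $\cK$ is a single point, and Theorem~\ref{thm:off} contains the main theorem of \cite{LL}. For non-convex $f$ several radii can coexist. For example, coexistence of a high- and a low-temperature radius produces a multiple of $\chi_+$.

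\begin{corollary}[Critical limits]\label{cor:crit}
Let $M$ be as in Theorem~\ref{thm:main}, and let $f$ be admissible.
\begin{enumerate}
\item[(i)] Suppose that $f$ is strongly convex, that the maximizer $\tau$ of $C_+t-f(t)$ is positive, and that $f$ is $C^2$ near $\tau$. Let $\beta_N\to\beta^*=\beta_c/\tau$ at any rate, and set
\[
\Delta_N=\beta_N\tau-\beta_c,\qquad\sigma_N^2=-\tfrac12\log\max\{-\Delta_N,N^{-1/3}\},\qquad y_N=c_\nu N^{1/3}(\Delta_N)_+ .
\]
If $y_N/(\sigma_N+y_N)\to b\in[0,1]$, then
\[
\frac{N(F_N(\beta_N)-F(\beta_N))+\sigma_N^2/2}{\sigma_N+y_N}\Rightarrow(1-b)W+b\chi .
\]
\item[(ii)] Fix $\beta$. Suppose that $\cK=\{\beta_c\}$ and $F-\Psi(\beta_c\pm s)\sim a_\pm s^{p_\pm}$ as $s\downarrow0$, with $a_\pm,p_\pm>0$. If $p_+\le3$, then with $p=\max(p_-,p_+)$ and $q=\max(p,3)$,
\[
\frac{N(F_N-F)-\bigl(\frac12-\frac1p-\frac1{4q}\bigr)\log N}{\sqrt{(\log N)/(2q)}}\Rightarrow W .
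\]
If $p_+>3$, then with $p=p_+$,
\[
N^{\frac{2p}{3(p-1)}}(F_N-F)\Rightarrow(p-1)a_+\Bigl(\frac{c_\nu\chi_+}{pa_+}\Bigr)^{\frac p{p-1}}.
\]
\end{enumerate}
\end{corollary}

We do not verify Condition~\ref{c:joint} for the sample covariance matrices of \cite{BL}. For them we claim only Theorem~\ref{thm:off}.

Below, $c$ and $C$ are positive constants, and $a\asymp b$ means $ca\le b\le Ca$. An event holds \emph{with high probability} if its probability tends to one.

\subsection{Organization of the paper}

Section~\ref{sec:rep} writes $Z_N$ as an integral of a process $X_N(\theta)$ that depends on neither $\beta$ nor $f$. Sections~\ref{sec:high} and~\ref{sec:low} estimate this process on the two sides of a point $\theta_0$ slightly below $\beta_c$. Section~\ref{sec:proof} proves the main results and treats the hard spherical limit. Proposition~\ref{prop:ens} is proved in the Appendix.

\section{Integral representation}\label{sec:rep}

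Define $X_N(\theta)$ for $\theta>0$ by
\begin{equation}\label{eq:X}
\frac{(\pi N)^{N/2}}{\Gamma(N/2)}\,\theta^{N/2-1}Z_N^{\rm SSK}(\theta)=\pi^{N/2}\sqrt{\frac N\pi}\,e^{Ng(\theta)+X_N(\theta)} .
\end{equation}

\begin{lemma}\label{lem:rep}
For every $\beta$ and $f$,
\begin{equation}\label{eq:rep}
Z_N=\sqrt{\frac N\pi}\int_0^\infty e^{N\Psi(\theta)+X_N(\theta)}\,d\theta .
\end{equation}
Given $M$ and $z>\max(\lambda_1,C_+)$, put $a=z-\lambda_1$ and $r_i=a/(z-\lambda_i)$. Let $p_Q$ be the density of $Q=\frac12\sum_ir_i(W_i^2-1)$, where the $r_i$ are regarded as fixed. Then
\begin{equation}\label{eq:tilt}
X_N(\theta)=N\int_{m(z)/2}^\theta(z-\gamma(s))\,ds-\frac12L_N(z)+\log\bigl(\sqrt{\pi N}\,a\,p_Q(x)\bigr),
\end{equation}
where $x=Na\bigl(\theta-\frac12m(z)\bigr)-\frac a2L_N'(z)$.
\end{lemma}

\begin{proof}
In polar coordinates, the left side $D(\theta)$ of \eqref{eq:X} is the density of the image of $e^{\langle y,My\rangle}dy$ under $y\mapsto\|y\|^2/N$. The substitution $y=\sqrt\beta\,v$ gives \eqref{eq:rep}.

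Multiplication by $e^{-z\|y\|^2}$ turns $e^{\langle y,My\rangle}dy$ into $\pi^{N/2}\det(z-M)^{-1/2}$ times a Gaussian probability measure. Under this measure, $\|y\|^2/N$ has the law of
\[
\frac1{2N}\sum_i\frac{W_i^2}{z-\lambda_i}=\frac{m(z)}2+\frac{L_N'(z)}{2N}+\frac Q{Na}.
\]
Hence $D(\theta)e^{-N\theta z}=\pi^{N/2}\det(z-M)^{-1/2}Na\,p_Q(x)$. Finally, $\theta z-\frac12\int\log(z-y)\,d\nu(y)-g(\theta)$ vanishes at $\theta=m(z)/2$ and has derivative $z-\gamma(\theta)$. This proves \eqref{eq:tilt}.
\end{proof}

By Condition~\ref{c:reg}, for bounded $h>0$ we have
\begin{equation}\label{eq:edge}
2\beta_c-m(C_++h)\asymp1-w(C_++h)\asymp\frac1{m_2(C_++h)}\asymp\sqrt h .
\end{equation}
The function $n(h):=Nh^2m_2(C_++h)$ is increasing, and $n(h)\asymp N\min(h^{3/2},1)$ for all $h>0$. Differentiating \eqref{eq:G} gives
\begin{equation}\label{eq:Gder}
\bigl(\E\,\cG'(C_++h)^2\bigr)^{1/2}\le\frac C{h(1+h)},\qquad h>0.
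\end{equation}

Let $\omega=\omega_N\to\infty$ with $\omega\le N^{1/100}$, and set
\[
h_0=\omega N^{-2/3},\qquad z_0=C_++h_0,\qquad\theta_0=m(z_0)/2 .
\]
Let $\Omega_N$ be the event that $|\lambda_1-C_+|\le h_0/4$ and
\begin{equation}\label{eq:osc}
|L_N(C_++sh)-L_N(C_++h)|\le n(h)^{1/8}\qquad\text{for all }h\ge h_0,\ s\in[\tfrac12,2].
\end{equation}

\begin{lemma}\label{lem:event}
The event $\Omega_N$ holds with high probability in each of the following cases.
\begin{enumerate}
\item[(a)] Conditions~\ref{c:reg} and~\ref{c:rig} hold and $\omega=N^{1/100}$. In this case $\sup_{z\ge C_++h_0/2}|L_N(z)|\prec1$.
\item[(b)] Conditions~\ref{c:reg} and~\ref{c:joint} hold and $\omega=\log\log N$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For $z\ge C_++h_0/2$ we have $z-x_k\ge h_0/2+c(k/N)^{2/3}$. By rigidity, simultaneously for all such $z$,
\[
\sum_k|\log(z-\lambda_k)-\log(z-x_k)|\prec\sum_kk^{-2/3}\min(k,N+1-k)^{-1/3}\le C\log N .
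\]
The difference between $\sum_k\log(z-x_k)$ and $N\int\log(z-x)\,d\nu$ is at most the total variation of $\log(z-\cdot)$ on $[C_-,C_+]$, which is $O(\log N)$. Since $n(h_0)\ge N^c$, the claim follows.

(b) Use the coupling for the sequence $\omega/2$. By \eqref{eq:Gder} and Markov's inequality, the integral of $|\cG'(C_++h)|$ over $[2^{j-1}h_0,2^{j+2}h_0]$ exceeds $\frac12n(2^jh_0)^{1/8}$ with probability at most $C(1+2^jh_0)^{-1}n(2^jh_0)^{-1/8}$. The sum of these bounds over $j\ge0$ is $O(\omega^{-3/16})$. This gives \eqref{eq:osc}. The bound on $\lambda_1$ follows from the tightness of $\chi_N$.
\end{proof}

The estimates of the next two sections are deterministic on $\Omega_N$.

\section{High-temperature regime, $\theta\in(0,\theta_0]$}\label{sec:high}

Let $1=r_1\ge r_2\ge\dots\ge r_N>0$, $Q=\frac12\sum_ir_i(W_i^2-1)$, and $A=\sum_ir_i^2$.

\begin{lemma}\label{lem:llt}
As $A\to\infty$, we have $\sup_x|\sqrt{\pi A}\,p_Q(x)-e^{-x^2/A}|\to0$, uniformly in $N$ and $(r_i)$.
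\end{lemma}

\begin{proof}
By Lyapunov's theorem, $Q/\sqrt A$ converges to a centered Gaussian variable of variance $\frac12$. Since $1+r^2t^2\ge(1+t^2)^{r^2}$ for $0\le r\le1$,
\begin{equation}\label{eq:cf}
|\E e^{\ii tQ}|=\prod_i(1+r_i^2t^2)^{-1/4}\le(1+t^2)^{-A/4}.
\end{equation}
For $A\ge4$, the characteristic function of $Q/\sqrt A$ is therefore dominated by $(1+t^2/4)^{-1}$. Fourier inversion and dominated convergence finish the proof.
\end{proof}

\begin{proposition}\label{prop:high}
On $\Omega_N$, uniformly in $0<\theta\le\theta_0$,
\[
X_N(\theta)=-\frac12L_N(\gamma(\theta))-\frac12\log m_2(\gamma(\theta))+o(1).
\]
Moreover, for $z=\gamma(\theta)$ the quantities of Lemma~\ref{lem:rep} satisfy $A\asymp n(z-C_+)$ and $x=o(\sqrt A)$.
\end{proposition}

\begin{proof}
Write $z=\gamma(\theta)=C_++h$, $n=n(h)$, and $D=n^{1/8}$. Then $h\ge h_0$, so $n\ge c\omega^{3/2}\to\infty$. The function $\phi(s)=L_N(C_++sh)-L_N(z)$ satisfies $|\phi|\le D$ on $[\frac12,2]$. Also $\phi''=\overline P-P$, where
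\[
P(s)=\sum_i\frac{h^2}{(C_++sh-\lambda_i)^2},\qquad\overline P(s)=Nh^2m_2(C_++sh)\le4n .
\]
The second difference of $\phi$ at $\frac12,\frac34,1$ shows that $|\phi''|\le48D$ at some point of $[\frac12,1]$. Since $P$ is decreasing, $P(1)\le Cn$. For $s\ge1$ we have $|P'(s)|\le3P(1)$ and $|\overline P'(s)|\le2n$. Thus $|\phi'''|\le Cn$ on $[1,2]$.

Apply Taylor's formula to $\phi(1+\delta)$ and $\phi(1+2\delta)$ with $\delta=(D/n)^{1/3}$. This gives $\delta|\phi'(1)|+\delta^2|\phi''(1)|\le CD$, that is,
\[
h|L_N'(z)|\le Cn^{5/12},\qquad h^2|L_N''(z)|\le Cn^{17/24}.
\]
Since $a/h\in[\frac34,\frac54]$, we obtain $A=Na^2m_2(z)(1+o(1))\asymp n$ and $x=-\frac a2L_N'(z)=o(\sqrt A)$. By Lemma~\ref{lem:llt}, $\sqrt{\pi N}\,a\,p_Q(x)=m_2(z)^{-1/2}(1+o(1))$. Now use \eqref{eq:tilt}.
\end{proof}

\section{Critical and low-temperature regime, $\theta\in[\theta_0,\infty)$}\label{sec:low}

For $\theta\ge\theta_0$ we keep $z=z_0$ fixed in \eqref{eq:tilt}. We then need the upper tail of $p_Q$.

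\begin{lemma}\label{lem:tail}
There is an absolute constant $C$ such that, for $A\ge C$ and $x\ge-\sqrt A$,
\[
|\log p_Q(x)+x|\le CA\log(2+x_+).
\]
\end{lemma}

\begin{proof}
For $0\le s<1$,
\[
\log\E e^{sQ}=\frac12\sum_i\sum_{k\ge2}\frac{(sr_i)^k}k\le\frac A2\log\frac1{1-s}.
\]
Up to translation, $e^{sx}p_Q(x)/\E e^{sQ}$ is the density of a sum of the same form with the larger weights $r_i/(1-sr_i)$. Its characteristic function is still bounded by the right side of \eqref{eq:cf}, so this density is at most $1$ when $A\ge4$. The choice $s=x_+/(1+x_+)$ gives $p_Q(x)\le e^{1-x}(1+x_+)^{A/2}$.

For the lower bound, write $Q=\frac12W_1^2-\frac12+Q'$. The density $\psi(y)=e^{-y}/\sqrt{\pi y}$ of $\frac12W_1^2$ is decreasing on $(0,\infty)$. By the central limit theorem, $\PP(-2\sqrt A\le Q'\le-\sqrt A)\ge c$ for large $A$. Hence
\[
p_Q(x)=\E\,\psi(x+\tfrac12-Q')\ge c\,\psi(x+\tfrac12+2\sqrt A).\qedhere
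\]
\end{proof}

\begin{proposition}\label{prop:low}
On $\Omega_N$, for large $N$ and all $\theta\ge\theta_0$,
\[
|X_N(\theta)-X_N(\theta_0)-c_\nu u_N(\theta)\chi_N|\le C\omega^2\log(2+u_N(\theta)).
\]
\end{proposition}

\begin{proof}
Use \eqref{eq:tilt} with $z=z_0$, and let $x_0$ be the value of $x$ at $\theta_0$. Proposition~\ref{prop:high} gives $A\asymp\omega^{3/2}$ and $|x_0|\le\sqrt A$. By \eqref{eq:edge}, $\beta_c-\theta_0\asymp\sqrt{h_0}$. Therefore
\[
-\sqrt A\le x=x_0+Na(\theta-\theta_0)\le C\omega^{3/2}(1+u_N(\theta)).
\]
Apply Lemma~\ref{lem:tail} at $x$ and at $x_0$. Since $z_0-a=\lambda_1$, we get
\[
X_N(\theta)-X_N(\theta_0)=N\int_{\theta_0}^\theta(\lambda_1-\gamma(s))\,ds+O\bigl(\omega^2\log(2+u_N(\theta))\bigr).
\]
The range $s\le\beta_c$ contributes $O(Nh_0^{3/2})=O(\omega^{3/2})$. The range $s>\beta_c$ contributes $N(\theta-\beta_c)_+(\lambda_1-C_+)=c_\nu u_N(\theta)\chi_N$.
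\end{proof}

\section{Proof of the Main Results}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Proposition~\ref{prop:ens}, we may assume Conditions~\ref{c:reg} and~\ref{c:joint}. In view of \eqref{eq:rep}, it suffices to prove that
\begin{equation}\label{eq:mu}
\sup_\mu\ \dL\Bigl(\log\int e^{X_N}d\mu,\ \log\int e^{Y_N}d\mu\Bigr)\to0,
\end{equation}
where $\mu$ ranges over all $\sigma$-finite measures on $(0,\infty)$.

Fix $\epsilon>0$. Take $\omega=\log\log N$ and the coupling of Lemma~\ref{lem:event}(b). For $\theta\ge\theta_0$, the point $z_N(\theta)$ lies in $[C_++N^{-2/3},z_0]$. By \eqref{eq:edge} and \eqref{eq:Gder}, the oscillation of $\cG+\log m_2$ on this interval is $O_\PP(\log\omega)$. Moreover, for large $N$ we have $C\omega^2\log(2+u)\le\frac12(\omega^3+\epsilon c_\nu u)$ for all $u\ge0$. Propositions~\ref{prop:high} and~\ref{prop:low} therefore show that, with high probability,
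\begin{equation}\label{eq:close}
|X_N(\theta)-Y_N(\theta)|\le\epsilon+\omega^3\mathbf 1_{\{\theta>\theta_0\}}+\epsilon c_\nu u_N(\theta)\qquad\text{for all }\theta>0 .
\end{equation}

We absorb the last two terms into $\cG$ and $\chi$. Put
\[
j_0=\Bigl\lfloor\frac1{1-w(z_0)}\Bigr\rfloor,\qquad\Lambda=\sum_{j=3}^{j_0}\frac1j\asymp\log N,\qquad k(z)=\frac{8\omega^3}\Lambda\sum_{j=3}^{j_0}\frac{w(z)^j}j .
\]
For $z\le z_0$ and $j\le j_0$ we have $w(z)^j\ge\frac14$. Thus $k\ge2\omega^3$ on $(C_+,z_0]$, and $k\ge0$ everywhere. Let $Y_N^\pm$ be the process \eqref{eq:Y} with $(\cG,\chi)$ replaced by $(\cG\mp k,\chi\pm\epsilon)$. Then \eqref{eq:close} implies
\begin{equation}\label{eq:sandwich}
Y_N^--\epsilon\le X_N\le Y_N^++\epsilon\qquad\text{on }(0,\infty).
\end{equation}

Replacing $\cG$ by $\cG\mp k$ translates $(W_3,\dots,W_{j_0})$ by a vector of squared length
\[
\sum_{j=3}^{j_0}\Bigl(\frac{8\omega^3}{\Lambda j}\Bigr)^2\frac j2=\frac{32\omega^6}\Lambda\to0 .
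\]
Let $\delta(\epsilon)$ be the total variation distance between the laws of $\chi$ and $\chi+\epsilon$. Since $\chi$ has a density, $\delta(\epsilon)\to0$ as $\epsilon\to0$. By independence, the law of each process $Y_N^\pm$ is within total variation distance $\delta(\epsilon)+o(1)$ of the law of $Y_N$.

The map $Y\mapsto\log\int e^Yd\mu$ is monotone and commutes with the addition of constants. By \eqref{eq:sandwich}, the supremum in \eqref{eq:mu} is thus at most $\epsilon+\delta(\epsilon)+o(1)$. Let $\epsilon\to0$.
\end{proof}

For admissible $f$ we use the following localization. As $\theta\to0$ we have $\Psi(\theta)=\frac12\log\theta+O(1)$, and as $\theta\to\infty$ we have $\Psi(\theta)/\theta\to-\infty$. Hence $\Psi\le F-c(1+\theta+|\log\theta|)$ outside any fixed neighborhood $J$ of $\cK$. On the other hand, for each $\epsilon>0$ we have $\Psi\ge F-\epsilon$ on some interval in $J$. It follows that, for large $N$,
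\begin{equation}\label{eq:loc}
\int_{J^c}e^{N\Psi+R}\,d\theta\le e^{-c'N}\int_Je^{N\Psi+R}\,d\theta\qquad\text{if }|R(\theta)|\le\sqrt N(1+\theta+|\log\theta|).
\end{equation}
The same holds, with the same $J$, along any sequence $\beta_N\to\beta$.

\begin{proof}[Proof of Theorem~\ref{thm:off}]
Take $\omega=N^{1/100}$. For $\theta\le\theta_0$ we have $4\theta^2\le m_2(\gamma(\theta))\le CN^{1/3}$. By Lemma~\ref{lem:event}(a) and Propositions~\ref{prop:high} and~\ref{prop:low}, with high probability
\begin{equation}\label{eq:crude}
|X_N(\theta)-c_\nu u_N(\theta)\chi_N|\le N^{1/10}\log(2+u_N(\theta))+|\log\theta|\qquad\text{for all }\theta>0.
\end{equation}
Thus \eqref{eq:loc} applies to $R=X_N$, and (i) follows.

For (ii), we first show that $L_N\Rightarrow\cG$ in $C(\gamma(I))$. The finite-dimensional distributions converge by Conditions~\ref{c:rig} and~\ref{c:lss}. For tightness, let $B$ be a Brownian motion independent of $M$. Let $\varphi_B(x)=\int_{\gamma(I)}(z-x)^{-1}dB(z)$, cut off outside a small neighborhood of $[C_-,C_+]$. The centered linear statistic of $\varphi_B$ converges in distribution for almost every $B$, so it is tight. Given $M$, and outside an event of vanishing probability, this statistic is a centered Gaussian variable with variance $\int_{\gamma(I)}L_N'(z)^2dz$. This integral is therefore tight, and the Arzel\`a--Ascoli theorem gives the tightness of $L_N$.

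Proposition~\ref{prop:high} now yields $X_N\Rightarrow X$ in $C(I)$. By Skorokhod's theorem we may assume that $\sup_I|X_N-X|\to0$ almost surely. With \eqref{eq:loc}, this proves the first two claims of (ii). The third follows from Laplace's method, since $-\Psi''(\theta)=2/m_2(\gamma(\theta))+f''(\theta/\beta)/\beta$.

For (iii), let $J$ be the $\delta$-neighborhood of $\cK$, with $\delta$ small. By \eqref{eq:crude}, $N^{-1/3}X_N(\theta)=c_\nu(\theta-\beta_c)_+\chi_N+o(1)$ uniformly on $J$. Use \eqref{eq:loc}, and let $N\to\infty$ and then $\delta\to0$. This proves the first claim and the upper bound in the second. If $f$ is H\"older continuous with exponent $\alpha\le1$, then so is $\Psi$ near $\cK$. Hence $N(F-\Psi)\le C$ on the interval of length $N^{-1/\alpha}$ around any point of $\cK$. Restricting \eqref{eq:rep} to these intervals gives the matching lower bound.
\end{proof}

To evaluate $\widetilde Z_N$ at criticality, set $\rho_N(\theta)=\max\{\beta_c-\theta,N^{-1/3}\}$, and let $Y_N^0=Y_N-c_\nu u_N\chi$ be the Gaussian part of $Y_N$. By \eqref{eq:G} and \eqref{eq:edge}, for $\theta,\theta'\in[\beta_c/2,2\beta_c]$,
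\begin{equation}\label{eq:cov}
\begin{aligned}
\E Y_N^0(\theta)&=\tfrac14\log\rho_N(\theta)+O(1),\\
\operatorname{Cov}\bigl(Y_N^0(\theta),Y_N^0(\theta')\bigr)&=-\tfrac12\log\max\{\rho_N(\theta),\rho_N(\theta')\}+O(1).
\end{aligned}
\end{equation}
By \eqref{eq:Gder}, $\sup_\theta|\cG(z_N(\theta))|=O_\PP(\log N)$. In particular, \eqref{eq:loc} applies to $R=Y_N$ with high probability.

\begin{lemma}\label{lem:single}
Let $\mu_N$ be probability measures on $[\beta_c/2,2\beta_c]$, and let $\theta_N$ lie in this interval. Suppose that $\mu_N(\rho_N\ge c\rho_N(\theta_N))\ge c$ and that, for every $K>0$,
\[
\sup_N\int\Bigl(1+\frac{\rho_N(\theta)}{\rho_N(\theta_N)}\Bigr)e^{K|u_N(\theta)-u_N(\theta_N)|}\,d\mu_N(\theta)<\infty .
\]
Then $\log\int e^{Y_N}d\mu_N=Y_N(\theta_N)+O_\PP(1)$.
\end{lemma}

\begin{proof}
By \eqref{eq:cov}, $\E\exp\{Y_N^0(\theta)-Y_N^0(\theta_N)\}\le C(1+\rho_N(\theta)/\rho_N(\theta_N))$. Markov's inequality on the event $\{c_\nu|\chi|\le K\}$ gives the upper bound.

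The hypotheses also provide a set of $\mu_N$-measure at least $c/2$ on which $\rho_N\asymp\rho_N(\theta_N)$ and $|u_N-u_N(\theta_N)|\le C$. On this set $\E|Y_N(\theta)-Y_N(\theta_N)|\le C$. Restrict the integral to this set and apply Jensen's inequality to get the lower bound.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:crit}]
By Theorem~\ref{thm:main} we may replace $Z_N$ by $\widetilde Z_N$. By \eqref{eq:loc} we may restrict its integral to a small interval $J$ around $\beta_c$. Let $\mu_N$ be the probability measure on $J$ with density proportional to $e^{N\Psi}$.

(i) On $J$ the function $\Psi$ is strongly concave and $\Psi'$ is Lipschitz, uniformly in $N$. If $\theta_N$ is its maximizer, then $F-\Psi(\theta)\asymp(\theta-\theta_N)^2$. Hence $\int_Je^{N\Psi}d\theta\asymp N^{-1/2}e^{NF}$, and $\mu_N$ has Gaussian tails on the scale $N^{-1/2}$. The functions $u_N$ and $\log\rho_N$ are $N^{1/3}$-Lipschitz, so Lemma~\ref{lem:single} applies. It gives
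\[
\log\widetilde Z_N=NF(\beta_N)+Y_N(\theta_N)+O_\PP(1).
\]
The point $\theta_N$ solves $\gamma(\theta_N)=f'(\theta_N/\beta_N)$. If $\Delta_N\ge0$, then $\theta_N=\beta_c+\Delta_N$. If $\Delta_N<0$, then $\beta_N\tau<\theta_N<\beta_c$, and $\theta_N-\beta_N\tau\asymp\gamma(\theta_N)-C_+=O(\Delta_N^2)$. In both cases, \eqref{eq:cov} shows that $Y_N(\theta_N)=-\frac12\sigma_N^2+\sigma_NW+y_N\chi+O_\PP(1)$, with $W$ independent of $\chi$. Since $\sigma_N\to\infty$, the claim follows.

(ii) Suppose first that $p_+\le3$. Then $\int_Je^{N\Psi}d\theta\asymp N^{-1/p}e^{NF}$. We check the hypotheses of Lemma~\ref{lem:single} with $\theta_N=\beta_c-N^{-1/q}$. The first is trivial if $p\le3$. If $p>3$, it holds because $\mu_N(\theta\le\theta_N)\ge c$. In the second, the two sides of $\beta_c$ contribute at most
\[
CN^{1/p}\int_0^1(1+N^{1/p}s)e^{-cNs^p}ds\qquad\text{and}\qquad CN^{1/p}\int_0^1e^{KN^{1/3}s-cNs^3-cNs^{p_+}}ds,
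\]
and both are bounded. Thus $\log\widetilde Z_N=NF+(\frac12-\frac1p)\log N+Y_N^0(\theta_N)+O_\PP(1)$, and \eqref{eq:cov} gives the claim.

Now let $p=p_+>3$ and $b_N=N^{(p-3)/(3(p-1))}$. We have $\sup_J|Y_N^0|=O_\PP(\log N)=o_\PP(b_N)$. In particular, the range $\theta\le\beta_c$ contributes at most $e^{NF+O_\PP(\log N)}$. For $\theta=\beta_c+N^{-1/3}b_Ny\in J$ with $y\ge0$,
\[
N(\Psi(\theta)-F)+c_\nu u_N(\theta)\chi=b_N\bigl(c_\nu\chi y-(a_++O(\epsilon))y^p\bigr),
\]
where $\epsilon\to0$ as $J$ shrinks. By Laplace's principle, $b_N^{-1}(\log\widetilde Z_N-NF)\to\max_{y\ge0}(c_\nu\chi y-a_+y^p)$ in probability. This maximum is the stated limit.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:special}]
For the semicircle law, $C_+=2$, $\beta_c=\frac12$, and $c_\nu=1$. In (i) we have $\tau=2/\kappa$, $\Delta_N=\frac b2N^{-1/3}\sqrt{\log N}$, and $\sigma_N^2=\frac16\log N+O(\log\log N)$. In (ii) we have $\cK=\{\frac12\}$ and $F-\Psi(\frac12+s)=8s^4$ for $s\ge0$, while $p_-=3$. Apply Corollary~\ref{cor:crit}.
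\end{proof}

\begin{remark}\label{rem:need}
Conditions~\ref{c:reg}--\ref{c:tw} alone do not determine the critical law. Take a GOE matrix, $f(t)=t^2/2$, and $\beta=\frac14$. Let $\zeta$ be any bounded random variable independent of $M$. Subtract $\zeta N^{-3/4}\log N$ from the eigenvalues $\lambda_k$ with $N^{1/4}\le k\le2N^{1/4}$. This preserves the four conditions.

By rigidity, the change in $L_N(2+h)$ is $(c_0\zeta+o(1))\log N$ for $0<h\le N^{-3/5}$, where $c_0=\int_1^2(3\pi y/2)^{-2/3}dy$. For all $h>0$, the derivative of this change is $O(N^{-1/2}(h+N^{-1/2})^{-2}\log N)$. Hence $\Omega_N$ still holds with high probability for $\omega=\log\log N$. By Propositions~\ref{prop:high} and~\ref{prop:low}, $X_N$ changes by $-(\frac12c_0\zeta+o(1))\log N$ for $|\theta-\beta_c|\le N^{-1/3}$. Other values of $\theta$ are negligible by \eqref{eq:crude} and the strong concavity of $\Psi$. For the modified matrix we conclude that $N(F_N-F)/\log N\to-\frac1{12}-\frac12c_0\zeta$ in probability. Thus every compactly supported law occurs as a limit.
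\end{remark}

\subsection{Hard spherical limit}

A point mass is allowed in \eqref{eq:mu}. By \eqref{eq:X} and Stirling's formula,
\[
\sup_{\beta>0}\ \dL\Bigl(\log Z_N^{\rm SSK}(\beta),\ Ng(\beta)-\frac N2\log(2e\beta)+\log(2\beta)+Y_N(\beta)\Bigr)\to0 .
\]
For the GOE this reproduces the limits in \cite{BL,Landon,JKOP}.

In \cite{LL} the hard constraint is approached by taking $f=\kappa\phi$ and letting $\kappa\to\infty$ after $N\to\infty$. Theorem~\ref{thm:main} allows the two limits to be taken together. Let $\phi$ be $C^2$ and strongly convex, with $\phi(1)=\phi'(1)=0$. Let $f=\kappa_N\phi$, where $\kappa_N\to\infty$ at any rate, and let $\beta_N\to\beta_c$. Define $\tau_N$ by $\kappa_N\phi'(\tau_N)=C_+$.

In the proof of Corollary~\ref{cor:crit}(i) we now have $F-\Psi(\theta)\asymp\kappa_N(\theta-\theta_N)^2$ on $J$, and $F-\Psi(\theta)\ge c\kappa_N(1+\theta)+c|\log\theta|$ outside $J$. The only change is that $\int_Je^{N\Psi}d\theta\asymp(N\kappa_N)^{-1/2}e^{NF}$. The conclusion of Corollary~\ref{cor:crit}(i) therefore holds with $\Delta_N=\beta_N\tau_N-\beta_c$ and with $\frac12\log\kappa_N$ added to the numerator.

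For a Wigner matrix at $\beta_N=\beta_c$ we have $\Delta_N\asymp1/\kappa_N$. The soft model thus has the Gaussian critical fluctuations of the hard model when $\kappa_N\gg N^{1/3}/\sqrt{\log N}$. It has Tracy--Widom fluctuations when $\kappa_N\ll N^{1/3}/\sqrt{\log N}$.

\appendix

\section{Auxiliary proofs and technical estimates}

We prove Proposition~\ref{prop:ens}. After an affine change of variables we may assume that $[C_-,C_+]=[-2,2]$. We may also assume that $\omega=\omega_N\le\log N$. We write $\|\cdot\|_2$ for the norm in $L^2(\PP)$.

\subsection{Reduction to smooth test functions}

Let $\mathcal C_N$ be the space of continuous functions on $[2+\omega N^{-2/3},\infty]$ with the supremum norm. It suffices to show that, for every $x\in\R$ and every sequence of $1$-Lipschitz functions $\Phi_N:\mathcal C_N\to[0,1]$,
\begin{equation}\label{eq:goal}
\E\bigl[\Phi_N(L_N);\chi_N\le x\bigr]-\E\Phi_N(\cG)\,\PP(\chi\le x)\to0 .
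\end{equation}
Indeed, cutting a compact range of $\chi_N$ into short intervals then shows that the bounded Lipschitz distance between the laws of $(L_N,\chi_N)$ and $(\cG,\chi)$ tends to zero. Here we set $L_N=0$ on the unlikely event $\lambda_1\ge2+\omega N^{-2/3}$. The Prokhorov distance tends to zero as well, and Strassen's theorem provides the coupling \cite[Sections 11.3 and 11.6]{Dudley}.

Take a grid $2+\omega N^{-2/3}=z_1<\dots<z_d<z_{d+1}=\infty$ and numbers $\epsilon_j>0$. For $y\in\R^d$, let $\iota y$ be its piecewise linear interpolation, constant beyond $z_d$. Put $\widehat\Phi(y)=\E\,\Phi_N\bigl(\iota(y_j+\epsilon_jW_j)_{j\le d}\bigr)$. Differentiating the Gaussian density gives
\begin{equation}\label{eq:smooth}
|\partial_{j_1}\cdots\partial_{j_l}\widehat\Phi|\le C_l(\epsilon_{j_1}\cdots\epsilon_{j_l})^{-1}.
\end{equation}
Moreover, for every continuously differentiable $L\in\mathcal C_N$,
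\begin{equation}\label{eq:disc}
|\Phi_N(L)-\widehat\Phi(L(z_1),\dots,L(z_d))|\le\max_{j\le d}\int_{z_j}^{z_{j+1}}|L'|+\Bigl(\sum_j\epsilon_j^2\Bigr)^{1/2}.
\end{equation}
We write $t_j=N^{2/3}(z_j-2)$, and we always take $t_{j+1}=(1+\epsilon_j)t_j$ for $j<d$.

\subsection{Invariant ensembles}

We combine the loop equation of Johansson \cite{Joh} with Stein's method, in the spirit of \cite{LLW}. We use two known results. First, $\chi_N\Rightarrow\chi$ by \cite{BEY}. Second, by \cite[Theorem 1.1 and Corollary 1.6]{BMP}, there is $\eta_0>0$ such that
\begin{equation}\label{eq:BMP}
\|L_N'(y+\ii\eta)\|_2\le C/\eta\qquad(0<\eta\le\eta_0,\ |y|\le2+\eta),
\end{equation}
and the event $\mathcal E=\{\max_i|\lambda_i|\le2+KN^{-2/3}\}$ has probability at least $1-Ce^{-cK^{3/4}}$.

Let $q=q_1(\chi_N)\,q_2(N^{2/3}(\lambda_N+2))$. Here $q_1,q_2:\R\to[0,1]$ are smooth with bounded derivatives, $q_1$ vanishes near $+\infty$, and $q_2$ vanishes near $-\infty$. Choose $K\ge1$ so that $q=0$ outside $\mathcal E$. Constants may depend on $q$ and $K$.

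\medskip\noindent\emph{Step 1: a second moment bound.} We claim that
\begin{equation}\label{eq:L2}
\|\mathbf 1_{\mathcal E}L_N'(\xi)\|_2\le\frac C{|\xi^2-4|}
\end{equation}
outside the rectangle $\{|\re\xi|<2+2\delta,\ |\im\xi|<\eta_0\}$, where $\delta=KN^{-2/3}$. The function $\E[\mathbf 1_{\mathcal E}|(\xi^2-4)L_N'(\xi)|^2]$ is subharmonic there, including at infinity. So it suffices to check the boundary.

Where $|\im\xi|\ge2\delta$, the bound follows from \eqref{eq:BMP}. On the rest of the right side, compare with $\xi_0=2+2\delta(1+\ii)$. For $y\le2+\delta$ we have $|\xi_0-y|\le5|\xi-y|$. Hence on $\mathcal E$,
\[
|L_N''(\xi)|\le25\sum_i\frac1{|\xi_0-\lambda_i|^2}+25N\int\frac{d\nu(y)}{|\xi_0-y|^2}\le\frac C\delta\bigl(|L_N'(\xi_0)|+N\sqrt\delta\bigr).
\]
Since $N\sqrt\delta\le C/\delta$, integration from $\xi_0$ gives \eqref{eq:L2}. The left side is treated in the same way.

\medskip\noindent\emph{Step 2: the loop equation.} Write $d\nu=\varrho\,d\nu_{\rm sc}$, where $\nu_{\rm sc}$ is the semicircle law and $\varrho$ is a polynomial. Let $\Gamma$ be the boundary of the rectangle $[-2-\eta_0,2+2\delta]\times[-\eta_0,\eta_0]$. We take $\eta_0$ so small that $\varrho$ has no zeros on or inside $\Gamma$. Set
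\[
\cM=\sum_i\delta_{\lambda_i}-N\nu,\qquad\psi[x,y]=\frac{\psi(x)-\psi(y)}{x-y},\qquad\Xi\psi(x)=\frac12U'(x)\psi(x)-\int\psi[x,y]\,d\nu(y).
\]
On $(-2,2)$ we have the equilibrium relation $\frac12U'(x)=\mathrm{p.v.}\!\int(x-y)^{-1}d\nu(y)$. The eigenvalue density is proportional to $\prod_{i<j}|\lambda_i-\lambda_j|\,e^{-\frac N2\sum U(\lambda_i)}$, and it vanishes when two eigenvalues meet. For a smooth function $H$ of the ordered eigenvalues supported in $\mathcal E$, integration by parts therefore gives
\begin{equation}\label{eq:loop}
\E\Bigl[H\int\Xi\psi\,d\cM\Bigr]=\frac1N\E\sum_i\psi(\lambda_i)\partial_iH+\frac1{2N}\E\Bigl[H\Bigl(\sum_i\psi'(\lambda_i)+\iint\psi[x,y]\,d\cM\,d\cM\Bigr)\Bigr].
\end{equation}

For $\zeta\ge z\ge z_1$, put
\[
k_\zeta(x)=\frac2{\varrho(x)(\zeta-x)},\qquad\psi_z(x)=-\int_z^\infty\frac{k_\zeta(x)}{\sqrt{\zeta^2-4}}\,d\zeta .
\]
Recall that $\int(\zeta-y)^{-1}d\nu_{\rm sc}(y)=w(\zeta)=\frac12(\zeta-\sqrt{\zeta^2-4})$, and that the principal value at $x\in(-2,2)$ is $x/2$. Partial fractions give
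\[
\Xi k_\zeta(x)=\mathrm{p.v.}\!\int\frac{2\,d\nu_{\rm sc}(y)}{(x-y)(\zeta-y)}=\frac{\sqrt{\zeta^2-4}}{\zeta-x}-1 .
\]
By analyticity, the two outer expressions agree everywhere inside $\Gamma$. Thus $\Xi\psi_z(x)=\log(z-x)+\log w(z)$, and $\int\Xi\psi_z\,d\cM=L_N(z)$. Write $w=w(z)$ and $w'=w(z')$. Using $d\zeta/\sqrt{\zeta^2-4}=-dw(\zeta)/w(\zeta)$, we also find
\[
-\int\frac{\psi_z(x)}{z'-x}\,d\nu(x)=\int_0^w\frac{2w'\,ds}{1-sw'}=-2\log(1-ww')
\]
and
\begin{equation}\label{eq:mean}
\frac12\int\psi_z'\,d\nu=\frac12\log(1-w^2)+\mathfrak r(w),\qquad\mathfrak r(w)=\int_0^w\!\!\int\frac{\varrho'(x)\,d\nu_{\rm sc}(x)}{\varrho(x)(1-sx+s^2)}\,ds .
\end{equation}
These are the covariance and the mean of $\cG$. The derivative $\mathfrak r'$ is bounded, because $\int(1-sx+s^2)^{-1}d\nu_{\rm sc}(x)=1$.

\medskip\noindent\emph{Step 3: error terms.} Take $\epsilon_j=t_j^{-1/10}$, and stop the grid at the first $z_d\ge R$, where $R$ is a large constant. Let $\mathbf L=(L_N(z_j))_{j\le d}$. Let $\mathbf m$ and $\Sigma$ be the mean and covariance of $\mathbf G=(\cG(z_j))_{j\le d}$. Apply \eqref{eq:loop} with $\psi=\psi_{z_j}$ and $H=q\,\Theta(\mathbf L)$, where $\Theta$ is smooth. Note that $\partial_iL_N(z_l)=-(z_l-\lambda_i)^{-1}$.

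On $\mathcal E$ we have $\int\varphi\,d\cM=\frac1{2\pi\ii}\oint_\Gamma\varphi L_N'$ for every $\varphi$ analytic on and inside $\Gamma$. For $\zeta=2+h\ge z_1$ and $\xi,\xi'\in\Gamma$, we have $|\zeta-\xi|\ge c(h+|\xi-2|)$, and
\[
\oint_\Gamma\frac{|d\xi|}{|\xi^2-4||\zeta-\xi|}\le\frac{C\log(N^{2/3}h)}h,\qquad|k_\zeta[\xi,\xi']|\le\frac{C(1+h)}{|\zeta-\xi||\zeta-\xi'|}.
\]
Use \eqref{eq:L2}, with the Cauchy--Schwarz inequality for the double integral, and integrate over $\zeta\ge z_j$. This gives
\begin{gather*}
\frac1N\E\,\mathbf 1_{\mathcal E}\Bigl(\Bigl|\int\psi'\,d\cM\Bigr|+\Bigl|\iint\psi[x,y]\,d\cM\,d\cM\Bigr|\Bigr)\le\frac{C_R\log^2t_j}{t_j^{3/2}},\\
\frac1N\E\,\mathbf 1_{\mathcal E}\Bigl|\int\frac{\psi(x)}{z_l-x}\,d\cM(x)\Bigr|\le\frac{C\log t_j}{t_l\sqrt{t_j}} .
\end{gather*}
On $\mathcal E$ we also have $|\psi(\lambda_i)|\le C(z_j-2)^{-1/2}$, and so $\frac1N\sum_i|\psi(\lambda_i)\partial_iq|\le Ct_j^{-1/2}$. This last bound is the reason that $L_N$ decouples from $\chi_N$. Altogether,
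\begin{equation}\label{eq:stein}
\Bigl|\E\,q\Bigl((\mathbf L_j-\mathbf m_j)\Theta(\mathbf L)-\sum_l\Sigma_{jl}\partial_l\Theta(\mathbf L)\Bigr)\Bigr|\le C_Rt_j^{-1/3}\Bigl(\|\Theta\|_\infty+\sum_lt_l^{-1/3}\|\partial_l\Theta\|_\infty\Bigr).
\end{equation}

\medskip\noindent\emph{Step 4: interpolation.} Take $\mathbf G$ independent of $M$, and set $\mathbf L^s=\mathbf m+\sqrt s(\mathbf L-\mathbf m)+\sqrt{1-s}(\mathbf G-\mathbf m)$. By Gaussian integration by parts, $\frac d{ds}\E[q\widehat\Phi(\mathbf L^s)]$ equals $\frac1{2\sqrt s}$ times the sum over $j$ of the expectations in \eqref{eq:stein}, with $\Theta(\mathbf L)=\E[\partial_j\widehat\Phi(\mathbf L^s)\mid\mathbf L]$. By \eqref{eq:smooth},
\[
|\E[q\widehat\Phi(\mathbf L)]-\E q\;\E\widehat\Phi(\mathbf G)|\le C_R(S+S^2),\qquad S=\sum_jt_j^{-1/3}\epsilon_j^{-1}.
\]
An interval $[t,2t]$ contains $O(t^{1/10})$ of the $t_j$. Hence $S\le C\omega^{-2/15}$ and $\sum_j\epsilon_j^2\le C\omega^{-1/10}$.

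By \eqref{eq:L2}, the $L^2$ norm of $\mathbf 1_{\mathcal E}\int_{z_j}^{z_{j+1}}|L_N'|$ is at most $C\epsilon_j$ for $j<d$, and at most $C/R$ for $j=d$. By \eqref{eq:Gder}, the same holds for $\cG$. Now \eqref{eq:disc} gives
\[
\limsup_{N\to\infty}|\E[q\,\Phi_N(L_N)]-\E q\;\E\Phi_N(\cG)|\le C/R,
\]
with $C$ independent of $R$. Let $R\to\infty$. We can choose $q$ so that $\limsup_N\E|q-\mathbf 1_{\{\chi_N\le x\}}|$ is arbitrarily small. This proves \eqref{eq:goal}.

\subsection{Wigner matrices}

We compare $M$ with the GOE by the Green function method of \cite{EYY}, in the interpolation form of \cite{LyP}. To avoid moment matching, we first separate the non-universal part of $L_N$. Put $T_1=\Tr M$, $T_2=\Tr M^2-N$, and
\[
\widehat L=L_N+T_1w+\frac{T_2}2w^2+\frac{k_4}4w^4,\qquad\widehat\cG=\frac12\log(1-w^2)+\frac{w^2}2+\sum_{j\ge3}\sqrt{\frac2j}\,W_jw^j .
\]
By the central limit theorem, $T=(T_1,T_2)$ converges to a Gaussian vector with characteristic function
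\[
\Upsilon(\alpha)=\exp\Bigl\{-\frac{k_2}2\alpha_1^2+\ii(k_2-1)\alpha_2-(2+k_4)\alpha_2^2\Bigr\}.
\]
We show that, for every $\alpha\in\R^2$ and all $x,\Phi_N$ as in \eqref{eq:goal},
\begin{equation}\label{eq:goalW}
\E\bigl[e^{\ii\alpha\cdot T}\Phi_N(\widehat L);\chi_N\le x\bigr]-\Upsilon(\alpha)\,\E\Phi_N(\widehat\cG)\,\PP(\chi\le x)\to0 .
\end{equation}
This suffices. Indeed, along subsequences on which $\E\Phi_N(\widehat\cG)$ converges, L\'evy's continuity theorem lets us replace $e^{\ii\alpha\cdot T}$ by the indicator of a box that is a continuity set. Since $L_N$ is a Lipschitz function of $(T,\widehat L)$, a partition into small boxes gives \eqref{eq:goal}, with the parameters stated in Proposition~\ref{prop:ens}.

For the GOE, \eqref{eq:goalW} follows from the previous subsection. By \eqref{eq:L2} and Cauchy's estimate, on $\mathcal E$ we have $L_N=-T_1w-\frac12T_2w^2+O(w^3)$ in $L^2$ as $w\to0$, uniformly in $N$. Up to an error $O(\epsilon)$ in $L^2$, the vector $T$ is therefore a fixed linear function of the values of $L_N$ at $w=\epsilon$ and $w=2\epsilon$. The same holds for the corresponding coefficients of $\cG$. Apply \eqref{eq:goal} and let $\epsilon\to0$.

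\medskip\noindent\emph{Step 1: the interpolation and the observable.} Let $M_t=\sqrt t\,M+\sqrt{1-t}\,M^{\rm GOE}$ with independent summands. This is a Wigner matrix with parameters $k_2(t)=2+t(k_2-2)$ and $k_4(t)=t^2k_4$. Let $\widehat L_t$ and $\Upsilon_t$ be defined with these parameters. Write $G(\zeta)=(\zeta-M_t)^{-1}$ and $E=2+xN^{-2/3}$, and extend $w$ as the Stieltjes transform of $\nu_{\rm sc}$.

We use the following estimates from \cite[Corollary 1.10 and Theorem 1.13]{AEK}. Uniformly in $t$,
\begin{gather}
\sup_y\bigl|\#\{i:\lambda_i>y\}-N\nu_{\rm sc}((y,\infty))\bigr|\prec1,\qquad(\|M_t\|-2)_+\prec N^{-2/3},\label{eq:count}\\
|\langle\mathbf x,G(\zeta)\mathbf y\rangle-w(\zeta)\langle\mathbf x,\mathbf y\rangle|\prec N^{-1/3}\qquad(\re\zeta\ge E,\ \im\zeta=N^{-2/3}),\label{eq:iso}
\end{gather}
for deterministic unit vectors $\mathbf x,\mathbf y$. The reference measure in \cite{AEK} is here a semicircle law of variance $1+O(N^{-1})$, which changes neither estimate.

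Fix a small $\delta>0$. Let $\eta=N^{-2/3-\delta}$ and $\ell(\zeta)=\sum_i\log(\zeta-\lambda_i)$. Define
\[
\cX=\frac1\pi\im\bigl[2\ell(E+\ii\eta)-\ell(E+2\ii\eta)\bigr]=\sum_i\frac1\pi\int_{E-\lambda_i}^\infty\frac{6\eta^3\,dy}{(y^2+\eta^2)(y^2+4\eta^2)} .
\]
If $\lambda_1\ge E$, then $\cX\ge\frac12$. On the event $\chi_N\le x-\epsilon$, with $\epsilon>0$ fixed, \eqref{eq:count} gives $\cX\le C\eta^3\sum_i(E-\lambda_i)^{-3}\prec N^{-3\delta}$. Let $q:\R\to[0,1]$ be smooth, equal to $1$ on $(-\infty,\frac14]$ and to $0$ on $[\frac13,\infty)$. Then, with high probability,
\begin{equation}\label{eq:ind}
\mathbf 1_{\{\chi_N\le x-\epsilon\}}\le q(\cX)\le\mathbf 1_{\{\chi_N\le x\}} .
\end{equation}

Take $\epsilon_j=N^{-\delta}$ and stop the grid at the first $z_d\ge N$, so that $d=O(N^\delta\log N)$. On the event $\lambda_1\le E$, integration by parts and \eqref{eq:count} give $\sup_{h\ge z_1-2}h(1+h)|\widehat L_t'(2+h)|\prec1$. The error in \eqref{eq:disc} thus tends to zero in probability on this event. Our observable is
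\[
H_t=e^{\ii\alpha\cdot T}\,\widehat\Phi\bigl(\widehat L_t(z_1),\dots,\widehat L_t(z_d)\bigr)\,q(\cX).
\]
It is a smooth function of the matrix, and it vanishes near the set $\{\lambda_1\ge E\}$. Write it as $\mathsf h(T_1,T_2,\cX,\widehat L_t(z_1),\dots,\widehat L_t(z_d))$, and let $\mathsf h_j$ be the derivative of $\mathsf h$ in the variable $\widehat L_t(z_j)$. By \eqref{eq:smooth}, the absolute values of all partial derivatives of $\mathsf h$ of order at most five have sum at most $N^{C\delta}$. In exponents, $C$ denotes an absolute constant that may grow from line to line.

\medskip\noindent\emph{Step 2: derivatives.} We work on the event $\lambda_1<E$. Let $\zeta$ be one of the points $z_j$, $E+\ii\eta$, $E+2\ii\eta$, and let $\zeta'=\re\zeta+\ii N^{-2/3}$. Then $|\zeta'-\lambda_i|\le2N^\delta|\zeta-\lambda_i|$. By the spectral theorem, for real $\mathbf x,\mathbf y$,
\[
|\langle\mathbf x,(G(\zeta)-G(\zeta'))\mathbf y\rangle|\le2N^\delta\bigl|\im\langle\mathbf x,G(\zeta')\mathbf x\rangle\,\im\langle\mathbf y,G(\zeta')\mathbf y\rangle\bigr|^{1/2}.
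\]
Also $|\im w(\zeta')|+|w(\zeta)-w(\zeta')|\le CN^{-1/3}$. Hence \eqref{eq:iso} holds at $\zeta$, with error $\varepsilon:=N^{-1/3+C\delta}$. The estimates of this step hold outside an event of probability $O(N^{-D})$ for every $D$.

Let $\partial_{ab}$ be the derivative in the entry $(a,b)$, $a\le b$. Then $\partial_{aa}^l\ell=-(l-1)!\,G_{aa}^l$. For $a<b$, adding $s$ to this entry multiplies $\det(\zeta-M_t)$ by $(1-sG_{ab})^2-s^2G_{aa}G_{bb}$. Therefore
\begin{gather*}
\partial_{ab}\ell=-2G_{ab},\qquad\partial_{ab}^2\ell=-2w^2+O(\varepsilon),\qquad\partial_{ab}^3\ell=-12w^2G_{ab}+O(\varepsilon^2),\\
\partial_{ab}^4\ell=-12w^4+O(\varepsilon),\qquad\partial_{ab}^5\ell=O(1).
\end{gather*}
The nonzero derivatives of $T$ are $\partial_{aa}T_1=1$, $\partial_{aa}T_2=2(M_t)_{aa}$, $\partial^2_{aa}T_2=2$, $\partial_{ab}T_2=4(M_t)_{ab}$, and $\partial_{ab}^2T_2=4$. The leading terms thus cancel in the first and second derivatives of $\widehat L_t$, and these derivatives are $O(\varepsilon)$. The derivatives of $\cX$ of orders one to four are also $O(\varepsilon)$, because $\im w=O(\varepsilon)$. The chain rule gives
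\begin{equation}\label{eq:even}
\partial_{aa}^2H_t=(2\ii\alpha_2-\alpha_1^2)H_t+O(\varepsilon),\qquad\partial_{ab}^4H_t=-48\alpha_2^2H_t-12\sum_jw(z_j)^4\mathsf h_j+O(\varepsilon).
\end{equation}

Similarly, up to $O(\varepsilon^2)$, the derivative $\partial_{ab}^3H_t$ is a linear combination of $(M_t)_{ab}$ and of the real and imaginary parts of the $G_{ab}(\zeta)$. The coefficients do not depend on $(a,b)$, and their total size is at most $N^{C\delta}$. For bounded deterministic $c_{ab}$ we have $\sum_{a<b}c_{ab}(M_t)_{ab}\prec\sqrt N$. The isotropic bound, applied for each $a$ to the orthogonal vectors $\mathbf e_a$ and $\sum_{b>a}c_{ab}\mathbf e_b$, gives $\sum_{a<b}c_{ab}G_{ab}=O(N^{3/2}\varepsilon)$. Hence
\begin{equation}\label{eq:odd}
N^{-3/2}\sum_{a<b}c_{ab}\,\partial_{ab}^3H_t=O(\varepsilon+\sqrt N\varepsilon^2)=O(N^{-1/6+C\delta}).
\end{equation}

\medskip\noindent\emph{Step 3: comparison.} For a centered variable $X$ with cumulants $c_l$, the cumulant expansion \cite[Proposition 3.1]{LyP} states that
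\[
\E X\varphi(X)=\sum_{l=2}^n\frac{c_l}{(l-1)!}\E\varphi^{(l-1)}(X)+O\bigl(\E|X|^{n+1}\sup|\varphi^{(n)}|\bigr).
\]
We apply it to each entry, with $n=2$ on the diagonal and $n=4$ off the diagonal.

The derivatives of $H_t$ are bounded deterministically by a polynomial in $N$ and the entries. In the remainder we may therefore discard the exceptional events, and restrict the supremum to changes of the entry of size at most $N^{-1/2+\delta}$. By the resolvent identity, such a change moves the entries of $G(\zeta')$ by $O(N^{-1/2+\delta})$. The entrywise estimates of Step 2 thus hold for the changed matrix whenever its top eigenvalue is below $E$. Otherwise all derivatives of $H_t$ vanish. So $\partial_{aa}^3H_t$ and $\partial_{ab}^5H_t$ are $O(N^{C\delta})$ in the remainder, and
\begin{multline*}
\frac d{dt}\E H_t(M_t)=\frac{\dot k_4}4\sum_jw(z_j)^4\,\E\mathsf h_j+\frac{\dot k_2}{2N}\sum_a\E\partial_{aa}^2H_t+N^{-3/2}\sum_{a<b}c_{ab}\,\E\partial_{ab}^3H_t\\
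+\frac{\dot k_4}{24N^2}\sum_{a<b}\E\partial_{ab}^4H_t+O(N^{-1/2+C\delta}).
\end{multline*}
Here dots denote derivatives in $t$, and the bounded numbers $c_{ab}$ come from the third cumulants. The first term comes from the explicit dependence of $\widehat L_t$ on $t$. It cancels the terms with $\mathsf h_j$ in \eqref{eq:even}. With \eqref{eq:odd}, we obtain
\[
\frac d{dt}\E H_t(M_t)=\Bigl(\frac{\dot k_2}2(2\ii\alpha_2-\alpha_1^2)-\dot k_4\alpha_2^2\Bigr)\E H_t(M_t)+O(N^{-1/6+C\delta}).
\]
The factor in parentheses is $\frac d{dt}\log\Upsilon_t(\alpha)$. For small $\delta$ it follows that
\[
\frac{\E H_1(M)}{\Upsilon_1(\alpha)}=\frac{\E H_0(M^{\rm GOE})}{\Upsilon_0(\alpha)}+o(1)=\E\Phi_N(\widehat\cG)\,\PP(\chi\le x)+o(1).
\]
The case $\alpha=0$, $\Phi_N=1$, together with \eqref{eq:ind}, shows that $\chi_N\Rightarrow\chi$ for $M$. Since $\chi$ has no atoms, \eqref{eq:ind} and \eqref{eq:disc} now give \eqref{eq:goalW}. This completes the proof of Proposition~\ref{prop:ens}.\qed

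\begin{thebibliography}{99}

\bibitem{AEK} O.~Ajanki, L.~Erd\H{o}s, and T.~Kr\"uger. Universality for general Wigner-type matrices. \emph{Probab. Theory Related Fields} 169 (2017).

\bibitem{BL} J.~Baik and J.~O.~Lee. Fluctuations of the free energy of the spherical Sherrington--Kirkpatrick model. \emph{J. Stat. Phys.} 165 (2016).

\bibitem{Ban} D.~Banerjee. Independence of linear spectral statistics and the point process at the edge of Wigner matrices. arXiv:2210.07878.

\bibitem{BDG} G.~Ben Arous, A.~Dembo, and A.~Guionnet. Aging of spherical spin glasses. \emph{Probab. Theory Related Fields} 120 (2001).

\bibitem{BEY} P.~Bourgade, L.~Erd\H{o}s, and H.-T.~Yau. Edge universality of beta ensembles. \emph{Comm. Math. Phys.} 332 (2014).

\bibitem{BMP} P.~Bourgade, K.~Mody, and M.~Pain. Optimal local law and central limit theorem for $\beta$-ensembles. \emph{Comm. Math. Phys.} 390 (2022).

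\bibitem{CLSX} Y.~Cheng, S.-H.~Liu, Q.-M.~Shao, and J.-Y.~Xu. Critical-window fluctuations and disorder universality for the Sherrington--Kirkpatrick model. arXiv:2609.07446.

\bibitem{CL1} E.~Collins-Woodfin and H.~G.~Le. Free energy of the bipartite spherical SK model at critical temperature. arXiv:2308.15460.

\bibitem{CL2} E.~Collins-Woodfin and H.~G.~Le. Free energy fluctuations of SSK along the non-monotonic critical-external-field curve. arXiv:2612.39315.

\bibitem{DH} H.~Du and B.~Huang. Fluctuations of the Sherrington--Kirkpatrick free energy at critical temperature. arXiv:2607.02172.

\bibitem{Dudley} R.~M.~Dudley. \emph{Real Analysis and Probability}. Cambridge University Press, 2002.

\bibitem{EYY} L.~Erd\H{o}s, H.-T.~Yau, and J.~Yin. Rigidity of eigenvalues of generalized Wigner matrices. \emph{Adv. Math.} 229 (2012).

\bibitem{GM} A.~Guionnet and M.~Ma\"ida. A Fourier view on the $R$-transform and related asymptotics of spherical integrals. \emph{J. Funct. Anal.} 222 (2005).

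\bibitem{Joh} K.~Johansson. On fluctuations of eigenvalues of random Hermitian matrices. \emph{Duke Math. J.} 91 (1998).

\bibitem{JKOP} I.~M.~Johnstone, Y.~Klochkov, A.~Onatski, and D.~Pavlyshyn. Spin glass to paramagnetic transition and triple point in spherical SK model. arXiv:2104.07629.

\bibitem{JKOP2} I.~M.~Johnstone, Y.~Klochkov, A.~Onatski, and D.~Pavlyshyn. An edge CLT for the log determinant of Wigner ensembles. arXiv:2011.13723.

\bibitem{KTJ} J.~M.~Kosterlitz, D.~J.~Thouless, and R.~C.~Jones. Spherical model of a spin-glass. \emph{Phys. Rev. Lett.} 36 (1976).

\bibitem{LLW} G.~Lambert, M.~Ledoux, and C.~Webb. Quantitative normal approximation of linear statistics of $\beta$-ensembles. \emph{Ann. Probab.} 47 (2019).

\bibitem{LP1} G.~Lambert and E.~Paquette. Strong approximation of Gaussian $\beta$-ensemble characteristic polynomials: the hyperbolic regime. arXiv:2001.09042.

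\bibitem{LP2} G.~Lambert and E.~Paquette. Strong approximation of Gaussian $\beta$-ensemble characteristic polynomials: the edge regime and the stochastic Airy function. arXiv:2009.05003.

\bibitem{Landon} B.~Landon. Free energy fluctuations of the two-spin spherical SK model at critical temperature. \emph{J. Math. Phys.} 63 (2022).

\bibitem{LL} J.~O.~Lee and S.~Lee. Free energy fluctuation of soft spherical Sherrington--Kirkpatrick model. arXiv:2609.17971.

\bibitem{LyP} A.~Lytova and L.~Pastur. Central limit theorem for linear eigenvalue statistics of random matrices with independent entries. \emph{Ann. Probab.} 37 (2009).

\bibitem{Mody} K.~Mody. The log-characteristic polynomial of generalized Wigner matrices is log-correlated. arXiv:2302.05956.

\end{thebibliography}

\end{document}
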